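\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newdefinition{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\begin{frontmatter}
\title{Formation of Current Sheets in the Viscous Non-resistive\\ MHD System with an Impressed Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform magnetic field with a Diophantine direction is known to attract nearby solutions of the viscous, non-resistive MHD system on the three-dimensional torus. We prove that smooth relaxation generically fails once the perturbation creates a magnetic island, as predicted by Syrovatskii and Parker. We consider smooth data of arbitrary size that are invariant along one lattice direction and whose transverse field has a zero. For an open dense set of such data, given by an explicit integral condition, either the solution blows up in finite time, or the $L^2$-norm of the current grows faster than $t^{1/40}$ along a set of times of density one. This holds for every viscosity and every impressed field, and such data exist arbitrarily $C^2$-close to a Diophantine field. For the planar system we find a second mechanism: an irrational mean field is incompatible with square-integrable currents at equilibrium whenever all islands have the same orientation. Finally, with a small resistivity $\varkappa$, where solutions are global, the peak current is bounded below by a negative power of $\varkappa$.
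\end{abstract}
\begin{keyword}
MHD fluids; magnetic relaxation; current sheets; large initial data; Diophantine condition; algebraic growth.
\end{keyword}
\end{frontmatter}

\section{Introduction}

In a highly conducting fluid the magnetic field is carried by the flow, while viscosity removes energy. We study this process for the incompressible magnetohydrodynamic (MHD) system on $\T^3=\R^3/\Z^3$:
\begin{equation}\label{mhd}
\begin{cases}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P=B\cdot\nabla B,\\
B_t+u\cdot\nabla B-B\cdot\nabla u=\varkappa\Delta B,\\
\dv u=\dv B=0,\qquad (u,B)|_{t=0}=(u^0,B^0).
\end{cases}
\end{equation}
Here $u$, $B$ and $P$ are the velocity, the magnetic field and the total pressure, and $J:=\curl B$ is the current. The viscosity $\nu$ is positive. The resistivity $\varkappa$ is zero unless we say otherwise.

The means of $u$ and $B$ are conserved. After a Galilean transformation, $u$ has mean zero. We write the mean of $B$, the impressed field, as $m\omega$ with $m\ge0$ and $|\omega|=1$.

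\subsection{Background and motivation}

Bardos--Sulem--Sulem \cite{BSS} showed that a strong impressed field prevents singularities for localized solutions of the ideal system. For the viscous, non-resistive system in $\R^3$, global solutions near a uniform field were obtained by Abidi--Zhang \cite{AZ}, among others.

On $\T^3$, Chen--Zhang--Zhou \cite{CZZ} proved that small perturbations decay when the direction is Diophantine. In the form used in \cite{JJ,Zhao}, this condition reads
\begin{equation}\label{dioph}
|\omega\cdot n|\ge c_\omega|n|^{-3}\quad\text{for all }n\in\Z^3\setminus\{0\}.
\end{equation}
Jiang--Jiang \cite{JJ} allowed large perturbations when $m$ is much larger still, and Zhao \cite{Zhao} lowered the regularity and improved the rates. Both papers assume that $B^0$ is the image of $m\omega$ under a volume-preserving diffeomorphism. Thus the field lines have the same topology as those of the impressed field.

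What happens when they do not? Syrovatskii \cite{Sy} and Parker \cite{Pa} argued that a frozen-in field typically cannot reach a smooth equilibrium, and instead concentrates its current in ever thinner sheets. Moffatt \cite{Mo} formulated this scenario for the viscous, non-resistive system. Low--Wolfson \cite{LW} and Vekstein--Priest \cite{VP} identified shear along a separatrix as one cause.

The rigorous results known to us are of two kinds.
\begin{enumerate}[(1)]
\item Cieliebak--Volkov \cite{CV} and Enciso--Peralta-Salas \cite{EP} constructed fields that are not equivalent to any smooth equilibrium. This alone does not make the current grow. The flow map may degenerate while the field converges smoothly to an equilibrium with a different topology.
\item For Moffatt's relaxation equations, where the velocity is given by a constitutive law, Beekie--Friedlander--Vicol \cite{BFV} found exact solutions with unbounded gradients. In these solutions the transverse field is stationary and the remaining component solves a linear equation.
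\end{enumerate}
The norm inflation results \cite{BGG,Wa} concern short times and low regularity, and are of a different nature.

In this paper we prove growth of the current for \eqref{mhd} itself. The data are smooth and arbitrarily large, and they form an open dense subset of the translation-invariant fields with a transverse zero. The transverse field evolves nonlinearly, and we make no assumption on its limit or on the flow map.

\subsection{Reformulation in Lagrangian coordinates}

Smooth data generate a unique smooth solution on a maximal interval $[0,T_*)$; the energy method of \cite{FMRR} applies on the torus. Let $\zeta$ be the flow map of $u$. For $\varkappa=0$,
\begin{equation}\label{cauchy}
B(t,\zeta(t,y))=\nabla\zeta(t,y)B^0(y).
\end{equation}

Fix a primitive vector $k\in\Z^3$. We call a field \emph{$k$-invariant} if it is invariant under all translations parallel to $k$. This property is preserved by \eqref{mhd}. Choose orthonormal coordinates with $e_3=k/|k|$. Then $k$-invariant fields are functions on the flat torus $\Sigma:=\R^2/\Lambda$, where $\Lambda$ is the orthogonal projection of the integer lattice onto $k^\perp$. Write
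\[
u=(v,w),\qquad B=(b,\beta),\qquad b=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi),
\]
where $\psi$ is the sum of a fixed linear function $\ell$ and a $\Lambda$-periodic function. Then $J=(\partial_2\beta,-\partial_1\beta,j)$ with $j:=\Delta\psi$. The pair $(v,b)$ solves the planar MHD system, and
\begin{equation}\label{25D}
\begin{cases}
\psi_t+v\cdot\nabla\psi=\varkappa j,\\
\beta_t+v\cdot\nabla\beta=b\cdot\nabla w+\varkappa\Delta\beta,\\
w_t+v\cdot\nabla w-\nu\Delta w=b\cdot\nabla\beta.
\end{cases}
\end{equation}
Let $Z$ be the flow map of $v$, which preserves area. For $\varkappa=0$ and any smooth $f$,
\begin{equation}\label{lag}
\psi\circ Z=\psi^0,\qquad (b\cdot\nabla f)\circ Z=b^0\cdot\nabla(f\circ Z),\qquad
\partial_t(\beta\circ Z)=b^0\cdot\nabla(w\circ Z).
\end{equation}
In particular, the time average of $\beta\circ Z$ over each closed orbit of $b^0$ is conserved.

Section \ref{s2} states the results. Their proofs occupy Sections \ref{s3}--\ref{s5}.

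\section{Main results}\label{s2}

\subsection{Notations}

We write $\|\cdot\|_p$ for the $L^p$-norm. For $k$-invariant functions, integrals over $\T^3$ and over $\Sigma$ differ by a fixed factor. Positive constants $c,C$ may depend on $\nu$, $k$ and the data, but not on $t$, $\varkappa$ or the parameter $M$ used below. The function $f_\epsilon$ is the convolution of $f$ with a standard radial mollifier of width $\epsilon$. We measure the failure of $B$ to be an equilibrium by the \emph{residual force}
\[
\cR(B):=\sup\Big\{\int B\otimes B:\nabla\varphi\dd x\ \Big|\ \varphi\in C^\infty(\T^3),\ \dv\varphi=0,\ \|\nabla\varphi\|_\infty\le1\Big\}.
\]

\subsection{Generic formation of current sheets}

Let $\mathcal F_k$ be the set of smooth, divergence-free, $k$-invariant fields with mean $m\omega$. Let $\mathcal G_k\subset\mathcal F_k$ consist of those $B^0=(b^0,\beta^0)$ that satisfy the following condition.
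\begin{itemize}
\item[(H)] The field $b^0$ has a nondegenerate saddle $x_*\in\Sigma$ and a nonconstant orbit $X(\tau)$ tending to $x_*$ as $\tau\to\pm\infty$, such that
\[
\mathcal I:=\int_{-\infty}^{\infty}\big(\beta^0(X(\tau))-\beta^0(x_*)\big)\dd\tau\ne0.
\]
\end{itemize}

\begin{thm}\label{t1}
Let $\nu>0$, $m\ge0$, $\omega$ and $k$ be arbitrary.
\begin{enumerate}[(1)]
\item The set $\mathcal G_k$ is $C^2$-open in $\mathcal F_k$. It is $C^\infty$-dense in the set of fields in $\mathcal F_k$ whose transverse part has a zero.
\item Let $B^0\in\mathcal G_k$, and let $u^0$ be any smooth, divergence-free, $k$-invariant velocity. Then either $T_*<\infty$, or
\begin{equation}\label{rate}
\int_0^\infty\frac{\dd t}{(1+\|J(t)\|_2)^{40}}<\infty.
\end{equation}
In the second case, for every $K>0$, the set of $t\in[0,T]$ with $\|J(t)\|_2\le Kt^{1/40}$ has measure $o(T)$ as $T\to\infty$.
\end{enumerate}
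\end{thm}

Such data occur near every uniform field, however strong.

\begin{cor}\label{c1}
Let $m>0$ and $\delta>0$. For every $\omega$ there are $k$ and $B^0\in\mathcal G_k$ with $\|B^0-m\omega\|_{C^1}<\delta$. If $\omega$ satisfies \eqref{dioph}, one can achieve $\|B^0-m\omega\|_{C^2}<\delta$.
\end{cor}

\begin{rem}
For small $\delta$ these fields vanish nowhere. They have closed field lines, so for Diophantine $\omega$ they lie outside the class of \cite{JJ,Zhao}. They are not small in the high norms of \cite{CZZ}. If $\omega$ is parallel to $k$, then $b^0$ has mean zero and always has a zero, so $\mathcal G_k$ is open and dense in all of $\mathcal F_k$.
\end{rem}

\begin{rem}
The second alternative does occur. Take $\omega=k=e_3$, $v^0=0$ and $\psi^0=\cos2\pi x_1+2\cos2\pi x_2$. Then $(v,b)$ is stationary and $(w,\beta)$ solves a linear system, so $T_*=\infty$. This is the setting of \cite{BFV}. Theorem \ref{t1} requires no such structure.
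\end{rem}

Let us outline the proof. We compare two bounds for $\cR(B(t))$. The upper bound comes from dissipation: $\cR(B(t))$ is small at most times, unless $\|J(t)\|_2$ is large.

The lower bound uses only the conserved quantities. If $\cR(B)$ is small, then $\beta$ is almost constant along field lines, and so it is close to its conserved averages. By (H), these averages vary like $1/\log(1/\sigma)$ at flux distance $\sigma$ from the separatrix. This variation takes place across a layer of area about $\sigma\log(1/\sigma)$. The isoperimetric inequality then forces a large gradient, however the layer has been deformed.

The role of shear along the separatrix is the one identified in \cite{LW,VP}. The strategy of playing dissipation against conserved topology comes from the work of Kiselev--Yao \cite{KY} and Kiselev--Park--Yao \cite{KPY} on stratified flows.

\subsection{Magnetic islands in an irrational field}

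Theorem \ref{t1} uses the component $\beta$. The next result concerns the planar system alone. It shows that the irrationality of $\omega$, which stabilizes small perturbations, is also an obstruction to relaxation.

\begin{thm}\label{t2}
Let $m>0$, and suppose that $\omega\cdot n\neq0$ for all nonzero $n\in\Z^3$ orthogonal to $k$. Let $(u^0,B^0)$ be smooth, divergence-free and $k$-invariant. Suppose that $\psi^0$ is a Morse function which has a critical point but no local minimum. Then either $T_*<\infty$, or
\[
\big|\{t\ge0\mid \|j(t)\|_2\le M\}\big|<\infty\quad\text{for every }M>0.
\]
\end{thm}

\begin{rem}
The hypothesis on $\psi^0$ is open, and it holds when there is a single island around a maximum. Replacing $B$ by $-B$ exchanges maxima and minima. The hypothesis on $\omega$ follows from \eqref{dioph}, and it says exactly that $\ell$ is injective on $\Lambda$.
\end{rem}

The mechanism is Amp\`ere's law. In a regular equilibrium, irrationality forces the current to vanish outside the islands. The total current in the islands must then be zero. This is impossible when all of them circulate in the same sense. The work lies in carrying out this argument for a limit that is only in $H^1$ and whose topology may have degenerated.

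\subsection{Small resistivity and data without symmetry}

For $\varkappa>0$, solutions with smooth $k$-invariant data are global. Indeed, the planar part is covered by \cite{ST}, and $(w,\beta)$ solves a linear parabolic system. We therefore obtain a statement with no alternative.

\begin{thm}\label{t3}
Let $(u^0,B^0)$ be as in Theorem \ref{t1}(2). For all sufficiently small $\varkappa>0$, the solution of \eqref{mhd} satisfies
\[
\sup_{0\le t\le\varkappa^{-1/2}}\|J(t)\|_\infty\ge\varkappa^{-1/100}.
\]
\end{thm}

Our upper bound for $\cR$ needs no symmetry. It turns the known static obstruction at spiral null points \cite{PNSP} into growth for an open set of fully three-dimensional data, in a stronger norm.

\begin{pro}\label{p1}
Let $\varkappa=0$, and let $(u^0,B^0)$ be smooth and divergence-free on $\T^3$. Suppose that $B^0(y_*)=0$ and that $\nabla B^0(y_*)$ has an eigenvalue $\lambda$ with $\lambda^2\notin\R$. Then either $T_*<\infty$, or
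\[
\int_0^\infty(1+\|B(t)\|_{C^{1,\alpha}})^{-5-50/\alpha}\dd t<\infty\quad\text{for all }\alpha\in(0,1).
\]
\end{pro}

\begin{rem}
We do not decide whether $T_*$ can be finite, and we do not identify the limit of $B(t)$. By formation of current sheets we mean the growth of the current stated above. Genericity without a translation symmetry is not proved here. The exponents are not expected to be sharp.
\end{rem}

\section{Proof of Theorem \ref{t1}}\label{s3}

\subsection{Well-known estimates and inequalities}

On $\T^3$ we have $\|\nabla B\|_2=\|J\|_2$ and $\|u\|_6\le C\|\nabla u\|_2$. For bounded $\epsilon$,
\[
\|f-f_\epsilon\|_2\le C\epsilon\|\nabla f\|_2,\qquad \|f_\epsilon\|_3\le C\epsilon^{-1/2}\|f\|_2.
\]
Smooth solutions obey the energy identity
\begin{equation}\label{energy}
\|(u,B)(t)\|_2^2+2\int_0^t\big(\nu\|\nabla u\|_2^2+\varkappa\|J\|_2^2\big)\dd t'=\|(u^0,B^0)\|_2^2.
\end{equation}
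For a global solution, set
\[
d(t):=\|u(t)\|_2^2+\int_t^{t+1}\|\nabla u\|_2^2\dd t'.
\]
By \eqref{energy} and Poincar\'e's inequality,
\begin{equation}\label{dint}
\sup_{t\ge0}d(t)+\int_0^\infty d(t)\dd t\le C.
\end{equation}

\subsection{Upper bound for the residual force}

The following estimate uses the regularity of $B$ at one time only.

\begin{lem}\label{upper}
Every global smooth solution of \eqref{mhd} with $0\le\varkappa\le1$ satisfies
\[
\cR(B(t))\le C(1+\|J(t)\|_2)\big(d(t)^{1/5}+\varkappa^{1/4}\big).
\]
\end{lem}

\begin{proof}
Fix $t$, and put $M=1+\|J(t)\|_2$ and $d=d(t)$. For $t'\in[t,t+1]$, let $W=B(t')-B(t)$. By \eqref{energy}, $\|B(t')\|_2^2\le\|B(t)\|_2^2+d$. Hence
\[
\|W\|_2^2\le d+2\Big|\int W\cdot B(t)\dd x\Big|.
\]
Split $B(t)$ into $B(t)-B_\epsilon(t)$ and $B_\epsilon(t)$. The first part contributes at most $C\epsilon M\|W\|_2$. For the second, use $B_t=\curl(u\times B-\varkappa J)$ and \eqref{energy}:
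\begin{align*}
\Big|\int W\cdot B_\epsilon(t)\dd x\Big|
&\le\int_t^{t+1}\big(\|u\|_6\|B\|_2\|J_\epsilon(t)\|_3+\varkappa\|J\|_2\|J_\epsilon(t)\|_2\big)\dd t''\\
&\le CM\big(\epsilon^{-1/2}d^{1/2}+\varkappa^{1/2}\big).
\end{align*}
Taking $\epsilon=d^{1/5}$, or $\epsilon\to0$ if $d=0$, gives
\begin{equation}\label{W}
\|W\|_2\le CM(d^{1/5}+\varkappa^{1/4}).
\end{equation}

Let $\varphi$ be admissible in the definition of $\cR$; we may take it to have mean zero. Let $\vartheta\ge0$ be a translate of a fixed bump function, supported in $(t,t+1)$, with integral one. The momentum equation gives
\[
\iint\vartheta\,B\otimes B:\nabla\varphi=\iint\big(\vartheta'u\cdot\varphi+\vartheta\,(u\otimes u-\nu\nabla u):\nabla\varphi\big).
\]
The right side is at most $C(d^{1/2}+d)$ in absolute value. Replacing $B(t')$ by $B(t)$ on the left costs at most $C\sup_{t'}\|W\|_2$. Now use \eqref{W} and \eqref{dint}.
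\end{proof}

\subsection{Preliminary estimates}

A small residual force makes $\beta$ almost constant along field lines.

\begin{lem}\label{almost}
Let $B\in\mathcal F_k$ and $M\ge1$ satisfy $\|J\|_2\le M$ and $\cR(B)\le M^{-7}$. Then, with $\epsilon=M^{-9/2}$,
\[
\|b\cdot\nabla\beta_\epsilon\|_1\le CM^{-5/2}.
\]
\end{lem}

\begin{proof}
If $g$ is $k$-invariant and $|g|\le1$, then $\varphi=g_\epsilon e_3$ is divergence-free and $\|\nabla\varphi\|_\infty\le C/\epsilon$. Moreover,
\[
\int(b\cdot\nabla\beta)_\epsilon\,g\dd x=-\int B\otimes B:\nabla\varphi\dd x.
\]
Thus $\|(b\cdot\nabla\beta)_\epsilon\|_1\le C\cR(B)/\epsilon$. Also,
\[
\|b\cdot\nabla\beta_\epsilon-(b\cdot\nabla\beta)_\epsilon\|_1\le C\sup_{|z|\le\epsilon}\|b-b(\cdot-z)\|_2\|\nabla\beta\|_2\le C\epsilon M^2.
\]
Both bounds are at most $CM^{-5/2}$.
\end{proof}

Now let $B^0\in\mathcal G_k$. The orbit in (H), together with $x_*$, is a simple closed curve on which $\psi^0$ is constant. Hence $\psi^0$ has a single-valued branch near this loop, which we normalize to vanish on it.

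The two ends of the loop bound one of the four sectors at $x_*$. Replacing $B$ by $-B$ if necessary, we assume that $\psi^0>0$ in this sector. Nearby orbits on this side follow the loop once and return with the same value of $\psi^0$. They are therefore closed curves $\gamma_\sigma$, on which $\psi^0=\sigma\in(0,\sigma_0)$, and they fill an annulus $\cA$. We take $\sigma_0$ small. In $\cA$ the area element is $\dd\sigma\dd\tau$, where $\tau$ is the time along orbits of $b^0$. Define
\[
T(\sigma):=\oint_{\gamma_\sigma}\dd\tau,\qquad \bar\beta(\sigma):=\frac1{T(\sigma)}\oint_{\gamma_\sigma}\beta^0\dd\tau.
\]

\begin{lem}\label{loop}
There is $a_*>0$ such that, as $\sigma\to0$,
\begin{equation}\label{asym}
T(\sigma)=a_*\log\frac1\sigma+O(1),\qquad \bar\beta(\sigma)=\beta^0(x_*)+\frac{\mathcal I+o(1)}{a_*\log(1/\sigma)}.
\end{equation}
Moreover, for every $t$, each simple closed curve that is not contractible within $Z(t,\cA)$ has length at least $c$.
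\end{lem}

\begin{proof}
By the Morse lemma, $\psi^0=\xi_1\xi_2$ in suitable coordinates near $x_*$, and the sector is $\{0<\xi_1,\xi_2<r\}$. If $a(\xi)>0$ is the area density in these coordinates, then along $\gamma_\sigma$
\[
\dd\tau=a\,|\mathrm d\xi_1|/\xi_1=a\,|\mathrm d\xi_2|/\xi_2.
\]
Split the arc of $\gamma_\sigma$ in the sector at $\xi_1=\xi_2$. On each half, use the larger coordinate as the parameter. Since $|a(\xi)-a(0)|\le C|\xi|$, we obtain the formula for $T$ with $a_*=a(0)$. Since $|\beta^0-\beta^0(x_*)|\le C|\xi|$, dominated convergence gives
\[
\oint_{\gamma_\sigma}(\beta^0-\beta^0(x_*))\dd\tau\to\mathcal I.
\]
This proves \eqref{asym}.

If the loop is not contractible in $\Sigma$, neither is the curve in the last assertion, so its length is at least that of the shortest lattice vector. Otherwise, the inner boundary of $\cA$ bounds a disc $D_0$ of positive area. A lift of the curve encloses a lift of $Z(t,D_0)$, which has the same area. The isoperimetric inequality applies.
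\end{proof}

For large $M$ we shall use the two levels
\begin{equation}\label{levels}
s_1:=M^{-23/10},\qquad s_2:=M^{-21/10}.
\end{equation}
By \eqref{asym} and $\mathcal I\ne0$, for all $\sigma_i\in(s_i,2s_i)$,
\begin{equation}\label{gap}
\operatorname{sgn}(\mathcal I)\big(\bar\beta(\sigma_2)-\bar\beta(\sigma_1)\big)\ge\frac c{\log M},\qquad
\big|\cA\cap\{\psi^0<5s_2\}\big|\le CM^{-21/10}\log M.
\end{equation}

\subsection{Lower bound for the residual force}

\begin{pro}\label{lower}
Let $\varkappa=0$ and $B^0\in\mathcal G_k$. There is $M_0$ such that, for all $t<T_*$ and $M\ge M_0$,
\[
\|J(t)\|_2\le M\quad\Longrightarrow\quad\cR(B(t))>M^{-7}.
\]
\end{pro}

\begin{proof}
Suppose that $\|J(t)\|_2\le M$ and $\cR(B(t))\le M^{-7}$. Put $\epsilon=M^{-9/2}$ and $f=\beta_\epsilon\circ Z$. By \eqref{lag}, Lemma \ref{almost} and preservation of area,
\[
\|b^0\cdot\nabla f\|_1+\|f-\beta\circ Z\|_1\le CM^{-5/2}.
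\]
The average of $\beta\circ Z$ over $\gamma_\sigma$ is $\bar\beta(\sigma)$. Therefore
\[
\max_{\gamma_\sigma}|f-\bar\beta(\sigma)|\le\oint_{\gamma_\sigma}\Big(|b^0\cdot\nabla f|+\frac{|f-\beta\circ Z|}{T(\sigma)}\Big)\dd\tau.
\]
Integrating in $\sigma$, we find $\sigma_i\in(s_i,2s_i)$ such that, on $\Gamma_i:=Z(t,\gamma_{\sigma_i})$,
\[
|\beta_\epsilon-\bar\beta(\sigma_i)|\le CM^{-5/2}/s_1=CM^{-1/5}\qquad(i=1,2).
\]
By \eqref{gap}, for large $M$ the ranges of $\beta_\epsilon$ on $\Gamma_1$ and on $\Gamma_2$ are separated by an interval of length $c/\log M$.

Let $A$ be the annulus between $\Gamma_1$ and $\Gamma_2$. For each regular value of $\beta_\epsilon$ in this interval, the level set in $A$ is a finite union of closed curves that separates $\Gamma_1$ from $\Gamma_2$. One of these curves is not contractible in $A$, and it has length at least $c$ by Lemma \ref{loop}. Sard's theorem, the coarea formula and \eqref{gap} give
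\[
\frac c{\log M}\le\int_A|\nabla\beta_\epsilon|\dd x\le CM|A|^{1/2}\le CM^{-1/20}(\log M)^{1/2}.
\]
This is false for large $M$.
\end{proof}

Suppose now that $T_*=\infty$. Apply Proposition \ref{lower} with $M=M_0+\|J(t)\|_2$, and combine it with Lemma \ref{upper}. We obtain
\[
d(t)\ge c\,(1+\|J(t)\|_2)^{-40}.
\]
Hence \eqref{rate} follows from \eqref{dint}. Finally, the set of $t\in[0,T]$ with $\|J(t)\|_2\le Kt^{1/40}$ has measure at most
\[
\sqrt T+(1+KT^{1/40})^{40}\int_{\sqrt T}^\infty(1+\|J\|_2)^{-40}\dd t=o(T).
\]
This proves Theorem \ref{t1}(2).

\subsection{Genericity and proof of Corollary \ref{c1}}

\emph{Openness.} Perturb $B^0\in\mathcal G_k$ slightly in $C^2$ within $\mathcal F_k$. The saddle persists. Since the mean is unchanged, the stream function is still single-valued near the loop. The relevant stable and unstable branches lie on the same level and meet a fixed transversal, along which the stream function is strictly monotone. Hence they coincide. The integral $\mathcal I$ varies continuously, because its integrand decays exponentially, uniformly under the perturbation.

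\emph{Density.} The picture used here is classical, see \cite{Ar}; we include the argument. Let $b^0$ have a zero. A small perturbation makes this zero nondegenerate. A further one makes $\psi^0$ a Morse function whose critical points on $\Sigma$ have distinct values modulo the countable group $\ell(\Lambda)$. By the Poincar\'e--Hopf theorem, $b^0$ has a center.

Lift this center to $\R^2$. Let $D$ be the maximal open disc filled by it and by the closed orbits that enclose no other zero. The lattice translates of $D$ are disjoint. As a function of the level, the length of these orbits has total variation at most
\[
\int_D\Big|\dv\frac{\nabla\psi^0}{|\nabla\psi^0|}\Big|\dd x\le C\int_\Sigma|\nabla\psi^0|^{-1}\dd x<\infty.
\]
Thus $D$ is bounded, and $\partial D$ is a compact, connected, invariant subset of a level set. It contains a zero, since otherwise it would be a closed orbit and $D$ could be enlarged.

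Any regular orbit in $\partial D$ therefore tends to a saddle in each time direction. The two saddles have the same critical value, so they are the same point of $\Sigma$. This is a loop as in (H). A small mean-zero perturbation of $\beta^0$ makes $\mathcal I\ne0$, which completes the proof of Theorem \ref{t1}.

\begin{proof}[Proof of Corollary \ref{c1}]
By density, it suffices to find a field close to $m\omega$, in some $\mathcal F_k$, whose transverse part has a zero. If $\omega$ is parallel to an integer vector, $m\omega$ itself will do.

Otherwise, Dirichlet's theorem gives arbitrarily large primitive $k$ such that the projection $\omega_\perp$ of $\omega$ onto $k^\perp$ satisfies $|\omega_\perp|\le C|k|^{-3/2}$, with $C$ independent of $k$. The lattice $\Z^3\cap k^\perp$ has covolume $|k|$. It has a reduced basis $n_1,n_2$, forming an angle in $[\pi/3,2\pi/3]$, with $|n_1|\le|n_2|$ and $|n_1||n_2|\le2|k|$.

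Write $\omega_\perp=a_1+a_2$ with $a_i$ orthogonal to $n_i$ and $k$. Then $|a_i|\le2|\omega_\perp|$. The field
\[
m\big(\omega-a_1\cos(2\pi n_1\cdot x)-a_2\cos(2\pi n_2\cdot x)\big)
\]
belongs to $\mathcal F_k$, and its transverse part vanishes at the origin. Its $C^r$-distance from $m\omega$ is at most $C_rm|k|^{-3/2}|n_2|^r$. For $r=1$ this tends to zero.

Under \eqref{dioph}, we have $c_\omega|n_1|^{-3}\le|\omega_\perp||n_1|$. Hence $|n_1|\ge c|k|^{3/8}$ and $|n_2|\le C|k|^{5/8}$, with constants depending only on $\omega$. The distance then tends to zero for $r=2$ as well.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

Suppose that $T_*=\infty$. The pair $((v,0),(b,0))$ is itself a solution of \eqref{mhd}. By Lemma \ref{upper} and \eqref{dint}, it suffices to prove that
\begin{equation}\label{goal}
\inf\big\{\cR((b(t),0))\mid\|j(t)\|_2\le M\big\}>0\quad\text{for every }M.
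\end{equation}

\subsection{Well-known facts on Sobolev functions}

We use the following facts, always for the continuous representative when there is one.
\begin{enumerate}[(F1)]
\item (Bourgain--Korobkov--Kristensen \cite{BKK}.) Let $D\subset\R^2$ be a disc and $f\in W^{2,1}(D)$. For almost every value, the level set of $f$ is a finite disjoint union of $C^1$ curves. Each is a cycle, or a simple arc with endpoints on $\partial D$.
\item (\cite{MSZ}.) If $f\in W^{1,q}(D)$ with $q>2$, then $f$ is differentiable almost everywhere. For Borel $g\ge0$,
\[
\int_Dg|\nabla f|\dd x=\int_\R\int_{\{f=y\}}g\dd\mathcal H^1\dd y.
\]
\item If $f\in W^{1,1}_{\rm loc}$ and $N\subset\R$ is a null set, then $\nabla f=0$ almost everywhere on $f^{-1}(N)$.
\item (Banach.) The values taken infinitely often by an absolutely continuous function on a circle form a null set.
\end{enumerate}
The use of (F1) to obtain a Bernoulli law for weak steady flows is due to Korobkov--Pileckas--Russo \cite{KPR}.

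\subsection{Flattening the islands}

We call a continuous function on $\R^2$ \emph{monotone} if, on the closure of each bounded open set, it attains both its maximum and its minimum on the boundary. This property is preserved under homeomorphisms of $\R^2$ and under locally uniform limits.

\begin{lem}\label{flat}
There is a $\Lambda$-periodic Lipschitz function $h^0\ge0$ such that:
\begin{enumerate}[(1)]
\item $\nabla h^0=1_{\{h^0>0\}}\nabla\psi^0$ almost everywhere, and $\psi^0-h^0$ is monotone;
\item the sets $\{h^0>0\}$ and $\{h^0=0\}$ have positive measure, and for small $s>0$,
\begin{equation}\label{area}
a(s):=\big|\{x\in\Sigma\mid0<h^0<s\}\big|\le Cs\log(1/s).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Define $\phi(x):=\sup_\gamma\inf_\gamma\psi^0$, the supremum being over paths $\gamma$ from $x$ to infinity. Then $\ell-C\le\phi\le\psi^0$, and $h^0:=\psi^0-\phi$ is periodic. Joining $x$ to $x'$ by a segment gives
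\[
\phi(x)\ge\min\Big\{\phi(x'),\ \min_{[x,x']}\psi^0\Big\}.
\]
Hence $\phi$ is Lipschitz, and it is locally constant on $\{h^0>0\}$. With (F3), this gives the formula for $\nabla h^0$.

Let $D$ be bounded and open. Every path from $D$ to infinity crosses $\partial D$, so $\phi\le\max_{\partial D}\phi$ in $D$. Suppose that the minimum of $\phi$ over $\overline D$ is not attained on $\partial D$. Then the minimizers form a compact set $K\subset D$. If $h^0(x)=0$ at some $x\in K$, then $\psi^0\ge\phi\ge\phi(x)=\psi^0(x)$ near $x$. This is a local minimum of $\psi^0$, which is excluded. Otherwise $K\subset\{h^0>0\}$, so $K$ is open as well as compact, which is impossible. Thus $\phi$ is monotone.

By the Poincar\'e--Hopf theorem, $\psi^0$ has a strict local maximum, and $h^0>0$ there. Also $\int_\Sigma\nabla h^0=0$ while $\int_\Sigma\nabla\psi^0\ne0$, so $\{h^0=0\}$ has positive measure.

Finally, let $Y=\nabla\psi^0/(|\nabla\psi^0|^2+s)$. Since $\psi^0$ is Morse, $\|\dv Y\|_1\le C\log(1/s)$ and $|\{|\nabla\psi^0|^2\le s\}|\le Cs$. Moreover,
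\[
\int_{\{0<h^0<s\}}\frac{|\nabla\psi^0|^2}{|\nabla\psi^0|^2+s}\dd x=-\int_\Sigma\min\{h^0,s\}\dv Y\dd x\le Cs\log(1/s).
\]
This proves \eqref{area}.
\end{proof}

\subsection{The limiting equilibrium}

Suppose that \eqref{goal} fails along times $t_n$. Set $h_n=h^0\circ Z(t_n)^{-1}$. Let $\psi_n$ be $\psi(t_n)$, shifted by a constant so that $\psi_n-\ell$ has mean zero. By \eqref{lag}, the function $\psi_n-h_n$ is monotone and $\nabla h_n=1_{\{h_n>0\}}\nabla\psi_n$.

The functions $\psi_n-\ell$ are bounded in $H^2(\Sigma)$, so the $h_n$ are bounded in $W^{1,4}(\Sigma)$. Pass to a subsequence. Then $\psi_n\to\psi$ uniformly and in $W^{1,4}_{\rm loc}$, and $h_n\to h$ uniformly. From now on $\psi$, $b=\nabla^\perp\psi$ and $j=\Delta\psi$ refer to this limit. We have $\psi-\ell\in H^2(\Sigma)$ and $\|j\|_2\le M$.

The function $h$ has the same distribution as $h^0$. Since $\liminf1_{\{h_n>0\}}\ge1_{\{h>0\}}$ and the integrals are equal, $1_{\{h_n>0\}}\to1_{\{h>0\}}$ in $L^1(\Sigma)$. Consequently,
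\begin{equation}\label{hlim}
\nabla h=1_{\{h>0\}}\nabla\psi,\qquad \phi:=\psi-h\ \text{ is monotone}.
\end{equation}
In particular, $\phi$ is constant on each component of the open set $\{h>0\}$.

The residual forces tend to zero, so $b\cdot\nabla b=\nabla|b|^2/2-j\nabla\psi$ is the gradient of a periodic function. Hence
\begin{equation}\label{bern}
j\nabla\psi=\nabla\Pi\quad\text{for some }\Pi\in W^{1,3/2}(\Sigma).
\end{equation}

\begin{lem}\label{vacuum}
We have $j=0$ almost everywhere on $\{h=0\}$.
\end{lem}

\begin{proof}
Choose smooth periodic functions $\Pi_i$ with $\sum_i\|\Pi_i-\Pi\|_{W^{1,3/2}}<\infty$. Then $\Pi_i\to\Pi$ almost everywhere. Since $b\in L^3$ and $b\cdot\nabla\Pi=0$, also $\sum_i\|b\cdot\nabla\Pi_i\|_1<\infty$.

By Fubini's theorem, there is a closed geodesic $\mathcal C\subset\Sigma$ on which $\Pi_i$ converges uniformly to an absolutely continuous function $\Pi^*$. Let $N$ be the null set of values that $\Pi^*$ takes infinitely often.

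Let $D_R\subset\R^2$ be the disc of radius $R$ about the origin. Call $y\in\R$ \emph{good} if the following hold:
\begin{enumerate}[(a)]
\item the set $\{\phi=y\}$ has empty interior;
\item for each integer $R\geq1$, the set $\{\psi=y\}\cap D_R$ has the form described in (F1);
\item for each such $R$, the total variation of $\Pi_i$ along these curves tends to zero as $i\to\infty$.
\end{enumerate}
Condition (a) excludes only countably many values. For almost every $y$, the curves in (b) are tangent to $b\neq0$ at $\mathcal H^1$-almost every point, by (F2). The integral over $y$ of the variation in (c) is then $\int_{D_R}|b\cdot\nabla\Pi_i|\dd x$, which is summable in $i$. Hence almost every $y$ is good.

Let $x\in\R^2$ be such that $h(x)=0$, the value $y=\psi(x)$ is good, and $\Pi_i(x)\to\Pi(x)$. For $R>|x|$, let $\gamma_R$ be the curve in (b) through $x$.

First, $h=0$ on $\gamma_R$. Otherwise $\gamma_R$ would meet both a component $V$ of $\{h>0\}$ and its boundary. On that boundary $\psi=\phi$, so $\phi\equiv y$ in $V$, contrary to (a).

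Second, $\gamma_R$ is not a cycle. Otherwise $\phi=y$ on $\gamma_R$, and by monotonicity $\phi\equiv y$ inside it, again contrary to (a).

Thus $\gamma_R$ joins $x$ to $\partial D_R$ inside the fixed strip $\{|\ell-y|\le C\}$. Because $\ell$ is injective on $\Lambda$, this strip is transversal to the lifts of $\mathcal C$. So the number of lifts that $\gamma_R$ meets tends to infinity with $R$.

Distinct points of $\gamma_R$ project to distinct points of $\Sigma$. Indeed, if two of them differ by $\lambda\in\Lambda$, then $\ell(\lambda)=0$, so $\lambda=0$. By (c), $\Pi^*=\Pi(x)$ at each intersection point. Therefore $\Pi(x)\in N$.

By (F3), almost every point of $\{h=0,\ \nabla\psi\ne0\}$ is such a point $x$. Applying (F3) to $\Pi$, we get $\nabla\Pi=0$ almost everywhere on this set, so $j=0$ there by \eqref{bern}. On $\{\nabla\psi=0\}$ we have $j=0$ almost everywhere, by (F3) applied to the components of $\nabla\psi$.
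\end{proof}

\subsection{Amp\`ere's law}

Since $\int_\Sigma j\dd x=0$, Lemma \ref{vacuum} gives $\int_{\{h>0\}}j\dd x=0$. Let $h_s:=\min\{h,s\}$. By \eqref{hlim},
\[
\int_\Sigma|\nabla h_s|^2\dd x=-\int_\Sigma jh_s\dd x=\int_{\{0<h<s\}}j\,(s-h)\dd x\le CMs\,a(s)^{1/2}.
\]
For small $s$, the sets $\{h=0\}$ and $\{h\ge s\}$ both have measure at least $c$. The $L^1$ Poincar\'e inequality therefore yields
\[
cs\le\int_\Sigma|\nabla h_s|\dd x\le a(s)^{1/2}\big(CMs\,a(s)^{1/2}\big)^{1/2}.
\]
Thus $a(s)\ge c(s/M)^{2/3}$, which contradicts \eqref{area} as $s\to0$. This proves \eqref{goal} and Theorem \ref{t2}.

\section{Proofs of Theorem \ref{t3} and Proposition \ref{p1}}\label{s5}

\subsection{Proof of Theorem \ref{t3}}

Put $M=\varkappa^{-1/100}$, and suppose that $\|J\|_\infty\le M$ on $[0,\varkappa^{-1/2}]$. We keep the notation $\cA$ and \eqref{levels}.

\emph{Step 1: choice of a time.} By \eqref{dint}, there is $t\le\varkappa^{-1/2}$ with $d(t)\le C\varkappa^{1/2}$. Lemma \ref{upper} gives $\cR(B(t))\le CM\varkappa^{1/10}\le M^{-7}$ for small $\varkappa$. By Lemma \ref{almost}, with $\epsilon=M^{-9/2}$,
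\begin{equation}\label{r1}
\|b\cdot\nabla\beta_\epsilon\|_1\le CM^{-5/2},\qquad\|\beta-\beta_\epsilon\|_\infty\le CM^{-7/2}\quad\text{at time }t.
\end{equation}

\emph{Step 2: approximate conservation.} By \eqref{25D}, on $\cA$ and for all times up to $t$,
\begin{equation}\label{r2}
|\psi\circ Z-\psi^0|\le\varkappa^{1/2}M=M^{-49}.
\end{equation}
Fix a nonzero $g\in C_c^\infty(1,2)$ with $g\ge0$. Let $g_i$ equal $g(\psi/s_i)$ on $Z(\cA)$ and zero elsewhere. By \eqref{r2}, $g_i$ is smooth, and $b\cdot\nabla g_i=0$. Using \eqref{25D} and \eqref{energy}, we obtain
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int g_i\dd x\Big|+\Big|\frac{\mathrm d}{\mathrm dt}\int g_i\beta\dd x\Big|
\le\frac{C\varkappa}{s_1}\int\big(|j|(1+|\beta|)+|b||\nabla\beta|\big)\dd x\le\frac{C\varkappa M}{s_1}.
\]
Initially $\int g_i\ge cs_1$. Hence the weighted mean $\int g_i\beta/\int g_i$ changes by at most $CM^{-49}s_1^{-2}\le CM^{-44}$. At time zero it is an average of $\bar\beta$ over $(s_i,2s_i)$. By \eqref{gap}, at time $t$,
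\begin{equation}\label{r3}
\operatorname*{osc}_{\operatorname{supp}g_1\cup\,\operatorname{supp}g_2}\beta\ge\frac c{\log M}.
\end{equation}

\emph{Step 3: the layer is too thin.} By \eqref{r1}, Sard's theorem and the coarea formula, there are regular values $y_1\in(s_1/4,s_1/2)$ and $y_2\in(3s_2,4s_2)$ of $\psi$ on $Z(t,\cA)$ along whose level sets $\beta_\epsilon$ has total variation at most $CM^{-1/5}$.

By \eqref{r2}, each of these level sets is compact and separates the two ends of $Z(t,\cA)$. It therefore contains a closed curve $\Gamma_i$ that does so, and $\operatorname{osc}_{\Gamma_i}\beta\le CM^{-1/5}$.

Let $A$ be the annulus between $\Gamma_1$ and $\Gamma_2$. By \eqref{r2} and \eqref{gap}, it contains the supports of $g_1$ and $g_2$, and $|A|\le CM^{-21/10}\log M$. It cannot contain a disc of radius $r:=|A|^{1/2}$. So the closed $r$-neighborhoods of $\Gamma_1$ and $\Gamma_2$ cover the connected set $\overline A$, and hence they intersect. Since $|\nabla\beta|\le M$,
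\[
\operatorname*{osc}_A\beta\le CM^{-1/5}+CMr\le CM^{-1/20}(\log M)^{1/2}.
\]
This contradicts \eqref{r3} for small $\varkappa$ and proves Theorem \ref{t3}.

\subsection{Proof of Proposition \ref{p1}}

Suppose that $T_*=\infty$. Fix $t$ and put $M=1+\|B(t)\|_{C^{1,\alpha}}$. By \eqref{cauchy}, $B(t)$ vanishes at $\zeta(t,y_*)$, which we take as the origin. Differentiating \eqref{cauchy} shows that $L:=\nabla B(t,0)$ is similar to $\nabla B^0(y_*)$.

Let $S$ be the antisymmetric part of $L^2$. Pairing $L^2$ with a unit eigenvector for $\lambda^2$ gives $|S|\ge|\operatorname{Im}\lambda^2|>0$. Near the origin,
\[
B\cdot\nabla B=L^2x+O(M^2|x|^{1+\alpha}).
\]
Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$. For small $r$, the field $\varphi=\chi(|x|/r)Sx/|S|$ is divergence-free, and $\|\nabla\varphi\|_\infty\le C$. By rotational symmetry of the cutoff,
\[
\int(B\cdot\nabla B)\cdot\varphi\dd x\ge c|S|r^5-CM^2r^{5+\alpha}.
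\]
Choosing $r$ to be a small multiple of $M^{-2/\alpha}$ gives $\cR(B(t))\ge cM^{-10/\alpha}$, with $c$ depending also on $\alpha$. Lemma \ref{upper} then yields $d(t)\ge cM^{-5-50/\alpha}$, and \eqref{dint} completes the proof.

\begin{thebibliography}{99}\small
\bibitem{AZ} H. Abidi, P. Zhang, On the global solution of a 3-D MHD system with initial data near equilibrium, Comm. Pure Appl. Math. 70 (2017) 1509--1561.
\bibitem{Ar} V.I. Arnold, Topological and ergodic properties of closed 1-forms with incommensurable periods, Funct. Anal. Appl. 25 (1991) 81--90.
\bibitem{BGG} Y. Ban, B. Guo, M. Guo, Magnetic norm inflation at the $\ell^1$ Besov endpoint for viscous non-resistive incompressible MHD, arXiv:2609.17192.
\bibitem{BSS} C. Bardos, C. Sulem, P.-L. Sulem, Longtime dynamics of a conductive fluid in the presence of a strong magnetic field, Trans. Amer. Math. Soc. 305 (1988) 175--191.
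\bibitem{BFV} R. Beekie, S. Friedlander, V. Vicol, On Moffatt's magnetic relaxation equations, Comm. Math. Phys. 390 (2022) 1311--1339.
\bibitem{BKK} J. Bourgain, M.V. Korobkov, J. Kristensen, On the Morse--Sard property and level sets of Sobolev and BV functions, Rev. Mat. Iberoam. 29 (2013) 1--23.
\bibitem{CZZ} W. Chen, Z. Zhang, J. Zhou, Global well-posedness for the 3-D MHD equations with partial diffusion in the periodic domain, Sci. China Math. 65 (2022) 309--318.
\bibitem{CV} K. Cieliebak, E. Volkov, A note on the stationary Euler equations of hydrodynamics, Ergodic Theory Dynam. Systems 37 (2017) 454--480.
\bibitem{EP} A. Enciso, D. Peralta-Salas, Obstructions to topological relaxation for generic magnetic fields, Arch. Ration. Mech. Anal. 249 (2025).
\bibitem{FMRR} C.L. Fefferman, D.S. McCormick, J.C. Robinson, J.L. Rodrigo, Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, J. Funct. Anal. 267 (2014) 1035--1056.
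\bibitem{JJ} F. Jiang, S. Jiang, On magnetic inhibition theory in 3D non-resistive magnetohydrodynamic fluids: global existence of large solutions, Arch. Ration. Mech. Anal. 247 (2023) 96.
\bibitem{KPY} A. Kiselev, J. Park, Y. Yao, Small scale formation for the 2-dimensional Boussinesq equation, Anal. PDE 18 (2025).
\bibitem{KY} A. Kiselev, Y. Yao, Small scale formations in the incompressible porous media equation, Arch. Ration. Mech. Anal. 247 (2023) 1.
\bibitem{KPR} M.V. Korobkov, K. Pileckas, R. Russo, Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains, Ann. of Math. 181 (2015) 769--807.
\bibitem{LW} B.C. Low, R. Wolfson, Spontaneous formation of electric current sheets and the origin of solar flares, Astrophys. J. 324 (1988) 574--581.
\bibitem{MSZ} J. Mal\'y, D. Swanson, W.P. Ziemer, The co-area formula for Sobolev mappings, Trans. Amer. Math. Soc. 355 (2003) 477--492.
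\bibitem{Mo} H.K. Moffatt, Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1, J. Fluid Mech. 159 (1985) 359--378.
\bibitem{Pa} E.N. Parker, Topological dissipation and the small-scale fields in turbulent gases, Astrophys. J. 174 (1972) 499--510.
\bibitem{PNSP} C.E. Parnell, T. Neukirch, J.M. Smith, E.R. Priest, Structure and collapse of three-dimensional magnetic neutral points, Geophys. Astrophys. Fluid Dyn. 84 (1997) 245--271.
\bibitem{ST} M. Sermange, R. Temam, Some mathematical questions related to the MHD equations, Comm. Pure Appl. Math. 36 (1983) 635--664.
\bibitem{Sy} S.I. Syrovatskii, Formation of current sheets in a plasma with a frozen-in strong magnetic field, Sov. Phys. JETP 33 (1971) 933--940.
\bibitem{VP} G.E. Vekstein, E.R. Priest, Magnetohydrodynamic equilibria and cusp formation at an X-type neutral line by footpoint shearing, Astrophys. J. 384 (1992) 333--340.
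\bibitem{Wa} Y. Wang, Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD, arXiv:2611.01124.
\bibitem{Zhao} Y. Zhao, Global solutions and asymptotic behavior for the three-dimensional viscous non-resistive MHD system with some large perturbations, arXiv:2403.05203.
\end{thebibliography}
\end{document}
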